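\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Trianguline tangent spaces of $B$-pairs via Tate duality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
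We give a short proof of the theorem of Chenevier and Nakamura that the tangent
space of the deformation ring of a twisted benign $B$-pair over a $p$-adic field
is the sum of its trianguline subspaces. A class orthogonal to all these
subspaces is the Bloch-Kato exponential of an endomorphism of $D_{\dR}$, and the
Pl\"ucker coordinates of the Hodge filtration show that this exponential
vanishes. The proof has no induction on the rank and no dimension count, and it
needs no hypothesis on the Hodge-Tate weights.
\end{abstract}

\maketitle
\pagestyle{plain}
\footnotetext{Mathematics Subject Classification 11F80 (primary), 11S25
(secondary). Keywords: $B$-pairs, trianguline deformations, Tate duality.}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{Background.}
Let $K$ be a finite extension of $\Qp$. An $n$-dimensional crystalline
representation of $G_K$ with distinct Frobenius eigenvalues has $n!$
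triangulations. Each of them cuts out a subspace of the space of first order
deformations. The fact that these subspaces span is the local input of the
infinite fern arguments for Zariski density of automorphic or crystalline
points (\cite{Ch11}, \cite{Na14}). Under genericity assumptions, it was proved
for $K=\Qp$ by Chenevier \cite[Theorem C]{Ch11}, and for every $K$ by Nakamura
\cite[Theorem 1.2]{Na10}.

We know of two kinds of proof. Those of Chenevier and Nakamura are inductions on
the rank. In \cite{Na10}, one proves smoothness and dimension formulae for four
deformation functors. A first induction, based on Hodge-Tate weights and on
saturations over Artin rings, computes the intersection of two of these
functors, and a second induction gives the theorem.

The other proof is due to Hellmann, Margerin and Schraen \cite{HMS22}. It treats
crystalline objects with regular weights and allows critical triangulations.
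They use the local model of the trianguline variety from \cite{BHS19} to reduce
the problem to the statement that a Borel subalgebra of $\mathfrak{gl}_n$ is
spanned by its intersections with the Weyl conjugates of a fixed one. They prove
this statement by an explicit matrix construction and a Bruhat decomposition
(see \cite{HS22} for a refinement).

In this article we study the annihilator of the trianguline subspaces instead of
their sum. Then no auxiliary deformation functor or local model is needed, and
the linear algebra takes a few lines.

\subsection{Overview.}
Let $W$ be an $E$-$B$-pair of rank $n$ which becomes crystalline over a finite
totally ramified abelian extension $L$ of $K$. Assume that
\begin{equation}\label{setting}
D:=D^L_{\cris}(W)=D_1\oplus\cdots\oplus D_n,\qquad
D_i=(K_0\otimes_{\Qp}E)e_i,\qquad \varphi^f(e_i)=\alpha_ie_i,
\end{equation}
where $\alpha_i\in E^{\times}$ and each $D_i$ is stable under $\varphi$ and
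$\Gal(L/K)$. Every $\tau\in\mathfrak{S}_n$ determines a triangulation
$\cT_\tau:0\subseteq W_{\tau,1}\subseteq\cdots\subseteq W_{\tau,n}=W$ with
$D^L_{\cris}(W_{\tau,i})=D_{\tau(1)}\oplus\cdots\oplus D_{\tau(i)}$.

\begin{defn}[\cite{Na10}]\label{benign}
Such a $W$ is \emph{twisted benign} when the following hold.
\begin{itemize}
\item[(1)] No ratio $\alpha_i/\alpha_j$ with $i\neq j$ lies in
$\{1,p^f,p^{-f}\}$.
\item[(2)] At each $\sigma:K\hookrightarrow E$, the Hodge-Tate weights of $W$
are distinct, say $k_{1,\sigma}>\cdots>k_{n,\sigma}$.
\item[(3)] At each $\sigma$, every $W_{\tau,i}$ has the weights
$k_{1,\sigma},\dots,k_{i,\sigma}$.
\end{itemize}
\end{defn}

Write $R_W$ and $R_{W,\cT_\tau}$ for the universal deformation ring and the
universal trianguline deformation rings of a twisted benign $W$, and $t(-)$ for
the tangent space. Nakamura's theorem reads as follows.

\begin{thm}\label{intro}
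For every twisted benign $E$-$B$-pair $W$ of rank $n$,
\[
\sum_{\tau\in\mathfrak{S}_n}t(R_{W,\cT_\tau})=t(R_W).
\]
\end{thm}

We prove a stronger statement (Theorem \ref{main}), in which the three
conditions of Definition \ref{benign} are replaced by the single condition
$\alpha_i\neq p^f\alpha_j$.

In \S2 we recall Tate duality and the Bloch-Kato exponential for $B$-pairs. In
\S3 we describe the annihilator of one trianguline tangent space: it comes from
the cohomology of the strictly triangular endomorphisms, twisted by the
cyclotomic character. In \S4 we show that these annihilators have zero
intersection. The $B_e$-component of $W$ is a direct sum of rank one modules,
and this forces a class in the intersection to be of the form $\exp(X)$. Modulo
endomorphisms which raise the Hodge filtration, $X$ is strictly triangular for
every $\tau$. Each $\tau$ then shows that the derivative along $X$ of certain
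Pl\"ucker coordinates of the Hodge filtration is zero. Together they show that
$X$ itself raises the filtration, so that $\exp(X)=0$.

Besides the foundations of $p$-adic Hodge theory, the only result we quote is
Liu's Tate duality, on which the earlier proofs also rest. No lemma of
\cite{Na10} is used. Lemmas \ref{exp} and \ref{tangent} are well known, and we
include their proofs. The idea that the theorem is a matter of linear algebra
about the Hodge filtration is due to \cite{HMS22}, and our Lemma \ref{plucker}
is a dual form of their theorem on Borel subalgebras. Exterior powers of the
Hodge filtration are used in a closely related way by Breuil and Ding
\cite{BD25}; see Remark \ref{compare}.

\subsection*{Notation.}
We write $G_K=\Gal(\bar K/K)$, $K_0$ for the maximal unramified subextension of
$K/\Qp$, and $f=[K_0:\Qp]$. The coefficient field $E$ is finite over $\Qp$ and
contains the image of every embedding of $K$, so that
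$K\otimes_{\Qp}E=\prod_{\sigma:K\hookrightarrow E}E$. The rings $B_{\cris}$,
$B_e=B_{\cris}^{\varphi=1}$, $B^+_{\dR}$ and $B_{\dR}$ are those of Fontaine.
The element $t\in B_{\cris}$ is the usual period of the cyclotomic character:
$\varphi(t)=pt$ and $\Qp t\cong\Qp(1)$. For an element $x$ of a $G_K$-module,
$dx$ is the cocycle $g\mapsto gx-x$. Finally $E[\eps]$ is the ring of dual
numbers, and $N[\eps]=N\otimes_EE[\eps]$.

\section{$B$-pairs.}

\subsection{Cohomology and duality.}
Let $A$ be an Artin local $E$-algebra with residue field $E$. An
\emph{$A$-$B$-pair} $M=(M_e,M^+_{\dR})$ consists of a finite free
$B_e\otimes_{\Qp}A$-module $M_e$ with a continuous semilinear action of $G_K$,
and a $G_K$-stable free $B^+_{\dR}\otimes_{\Qp}A$-lattice $M^+_{\dR}$ in
$M_{\dR}:=B_{\dR}\otimes_{B_e}M_e$. Duals, quotients and exact sequences are
taken on both components. We realize the Tate twist inside $M_{\dR}$:
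\[
M(1)=(tM_e,\,tM^+_{\dR}),\qquad M(1)_{\dR}=M_{\dR}.
\]

Let $M$ be an $E$-$B$-pair. Its cohomology is the continuous $G_K$-cohomology of
the complex $M_e\oplus M^+_{\dR}\to M_{\dR}$, $(x,y)\mapsto x-y$
(\cite[\S2.1]{Na09}). Thus a class in $\rH^1(G_K,M)$ is represented by a triple
\[
(a,b,c),\qquad a-b=dc,
\]
where $a$ and $b$ are continuous $1$-cocycles with values in $M_e$ and
$M^+_{\dR}$, and $c\in M_{\dR}$. The coboundaries are the triples $(dx,dy,x-y)$
with $x\in M_e$ and $y\in M^+_{\dR}$. Short exact sequences of $E$-$B$-pairs
give long exact sequences in cohomology.

\begin{thm}[Liu]\label{duality}
For every $E$-$B$-pair $M$, the space $\rH^1(G_K,M)$ is finite dimensional, and
there is a perfect $\Qp$-bilinear pairing
\[
\rH^1(G_K,M)\times\rH^1(G_K,M^{\vee}(1))\rightarrow\Qp .
\]
The maps induced by a morphism $u$ and by $u^{\vee}(1)$ are adjoint.
\end{thm}
\begin{proof}
This is \cite[Theorems 4.3 and 4.7]{Liu08}, read through Berger's equivalence
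between $B$-pairs and $(\varphi,\Gamma)$-modules \cite[Theorem 2.2.7]{Be08}. On
both sides, $\rH^1$ classifies extensions of the trivial object; see
\cite[\S\S2.1, 2.2]{Na09}. The $E$-dual of $M$ is identified with its $\Qp$-dual
by the trace of $E/\Qp$.
\end{proof}

\subsection{The exponential map.}
Put $D_{\dR}(M)=M_{\dR}^{G_K}$, filtered by
$\Fil^k=D_{\dR}(M)\cap t^kM^+_{\dR}$. The pair $M$ is \emph{de Rham} if
$M_{\dR}=B_{\dR}\otimes_KD_{\dR}(M)$. In this case, let $(m_j)$ be a $K$-basis
of $D_{\dR}(M)$ adapted to the filtration, with $m_j$ of degree $k_j$. We have
the standard formula
\begin{equation}\label{lattice}
M^+_{\dR}=\bigoplus_j t^{-k_j}B^+_{\dR}\,m_j .
\end{equation}
Indeed, the elements $t^{-k_j}m_j$ are $\Cp$-linearly independent in
$M^+_{\dR}/tM^+_{\dR}$ by the injectivity of the Hodge-Tate comparison map, so
Nakayama's lemma applies.

The Bloch-Kato exponential (\cite[\S3]{BK90}) is the map
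\[
\exp:D_{\dR}(M)\rightarrow\rH^1(G_K,M),\qquad X\mapsto[(0,0,X)].
\]
It is functorial in $M$.

\begin{lemma}\label{exp}
Let $M$ be de Rham.
\begin{itemize}
\item[(1)] The kernel of $\exp$ is $M_e^{G_K}+(M^+_{\dR})^{G_K}$.
\item[(2)] A class in $\rH^1(G_K,M)$ which vanishes in $\rH^1(G_K,M_e)$ lies in
the image of $\exp$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) is immediate from the form of the coboundaries. In (2), the class has
a representative $(0,b,c)$, so $c$ is invariant modulo $M^+_{\dR}$. By Tate's
theorem \cite{Ta67}, $\Cp(i)^{G_K}$ is $K$ for $i=0$ and is zero otherwise.
Looking at leading terms, we see that every invariant element of
$B_{\dR}/t^kB^+_{\dR}$ comes from $K$. Hence \eqref{lattice} gives $c=X-y$ with
$X\in D_{\dR}(M)$ and $y\in M^+_{\dR}$. Then $b=dy$, and
$(0,b,c)=(0,0,X)+(0,dy,-y)$.
\end{proof}

\section{Deformations of trianguline $B$-pairs.}

\subsection{Tangent spaces.}
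A \emph{triangulation} of an $A$-$B$-pair is a filtration by sub $A$-$B$-pairs
whose successive quotients are $A$-$B$-pairs of rank one. Let $W$ be an
$E$-$B$-pair with a triangulation
$\cT:0=W_0\subseteq W_1\subseteq\cdots\subseteq W_n=W$.

\begin{defn}
A \emph{first order deformation} of $W$ is an $E[\eps]$-$B$-pair together with
an isomorphism between its reduction and $W$. Let $T_W$ be the set of
isomorphism classes of first order deformations. Let $T_{W,\cT}\subseteq T_W$
consist of those to which $\cT$ lifts.
\end{defn}

When the universal rings $R_W$ and $R_{W,\cT}$ exist, their universal
properties say that $t(R_W)=T_W$ and that the image of $t(R_{W,\cT})$ in it is
$T_{W,\cT}$. We need nothing else about these rings.

Let $\fg=W\otimes W^{\vee}$ be the $B$-pair of endomorphisms of $W$. Let
$\fb_{\cT}$ and $\fn_{\cT}$ be the sub $B$-pairs of endomorphisms which send
each $W_i$ into $W_i$ and into $W_{i-1}$ respectively. In bases of $W_e$ and
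$W^+_{\dR}$ adapted to $\cT$, they consist of the upper triangular and of the
strictly upper triangular matrices.

\begin{lemma}\label{tangent}
There is an $E$-linear isomorphism $\rH^1(G_K,\fg)\cong T_W$ under which
$T_{W,\cT}$ is the image of $\rH^1(G_K,\fb_{\cT})$.
\end{lemma}
\begin{proof}
By lifting a basis of $W_e$ and a basis of $W^+_{\dR}$, we can write any first
order deformation as
\begin{equation}\label{deformation}
\bigl(W_e[\eps],\ (1-\eps c)W^+_{\dR}[\eps]\bigr),\qquad
g\in G_K\text{ acting by }(1+\eps a(g))g,
\end{equation}
with $a:G_K\to\fg_e$ continuous and $c\in\fg_{\dR}$. This formula defines an
action exactly when $a$ is a cocycle. The lattice is stable exactly when
$b:=a-dc$ takes values in $\fg^+_{\dR}$. Changing the two lifts by $1+\eps x$
and $1+\eps y$, with $x\in\fg_e$ and $y\in\fg^+_{\dR}$, adds $(dx,dy,x-y)$ to
$(a,b,c)$. This gives the bijection. It is linear: tangent vectors are added by
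gluing over $E[\eps]\times_EE[\eps]$ and identifying the two copies of $\eps$,
which adds the triples, and they are scaled by scaling $\eps$.

If $(a,b,c)$ is a cocycle of $\fb_{\cT}$, then \eqref{deformation} applied to
each $W_i$ lifts $\cT$. Conversely, if $\cT$ lifts, then bases adapted to the
lifted triangulation give a cocycle of $\fb_{\cT}$.
\end{proof}

\subsection{The annihilator of a trianguline tangent space.}
The trace form identifies $\fg^{\vee}$ with $\fg$. So Theorem \ref{duality}
makes $\rH^1(G_K,\fg(1))$ the dual of $T_W$.

\begin{lemma}\label{annihilator}
The annihilator of $T_{W,\cT}$ in $\rH^1(G_K,\fg(1))$ is the image of
$\rH^1(G_K,\fn_{\cT}(1))$.
\end{lemma}
\begin{proof}
By Lemma \ref{tangent} and adjointness, the annihilator is the kernel of
$\rH^1(G_K,\fg(1))\to\rH^1(G_K,\fb_{\cT}^{\vee}(1))$. For the trace form, the
orthogonal of the triangular matrices is the strictly triangular matrices. So
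$0\to\fn_{\cT}(1)\to\fg(1)\to\fb_{\cT}^{\vee}(1)\to0$ is exact, and the long
exact sequence gives the result.
\end{proof}

\section{Deformations of benign $B$-pairs.}

\subsection{The two components of $W$.}
From now on $W$ is as in \eqref{setting}. We write $\fn_\tau$ for
$\fn_{\cT_\tau}$ and $V$ for $D_{\dR}(W)$.

We use the dictionary between potentially crystalline $B$-pairs and filtered
modules (\cite[\S2.3]{Be08}, \cite[Theorem 1.18]{Na09}). It says that
$B_{\cris}\otimes_{B_e}W_e=B_{\cris}\otimes_{K_0}D$, that $W_e$ is the part of
this module fixed by $\varphi$, and that $V=(L\otimes_{K_0}D)^{\Gal(L/K)}$. The
Hodge filtration plays no role in these formulae. Hence \eqref{setting} gives
$G_K$-equivariant decompositions
\begin{align*}
W_e&=N_1\oplus\cdots\oplus N_n,& N_i&=(B_{\cris}\otimes_{K_0}D_i)^{\varphi=1},\\
V&=V_1\oplus\cdots\oplus V_n,& V_i&=(L\otimes_{K_0}D_i)^{\Gal(L/K)}.
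\end{align*}
Here $N_i$ and $V_i$ are free of rank one over $B_e\otimes_{\Qp}E$ and
$K\otimes_{\Qp}E$, and $B_{\dR}\otimes_{B_e}N_i=B_{\dR}\otimes_KV_i$. The pair
$W_{\tau,i}$ is the saturated sub $B$-pair whose $B_e$-component is
$N_{\tau(1)}\oplus\cdots\oplus N_{\tau(i)}$.

It follows that
\begin{equation}\label{blocks}
\fg(1)_e=\bigoplus_{i,j}t\,\Hom(N_j,N_i),\qquad
\fn_\tau(1)_e=\bigoplus_{i<j}t\,\Hom(N_{\tau(j)},N_{\tau(i)}).
\end{equation}
It also follows that $\fg(1)$ and $\fn_\tau(1)$ are de Rham, with
$D_{\dR}(\fg(1))=\End_{K\otimes E}(V)$. The subspace $D_{\dR}(\fn_\tau(1))$
consists of the endomorphisms which are strictly upper triangular with respect
to $V_{\tau(1)},\dots,V_{\tau(n)}$.

\begin{lemma}\label{kernel}
Assume that $\alpha_i\neq p^f\alpha_j$ for all $i,j$. Then the kernel of
$\exp:\End_{K\otimes E}(V)\to\rH^1(G_K,\fg(1))$ is
\[
U:=\{Y\mid Y(\Fil^kV)\subseteq\Fil^{k+1}V\text{ for all }k\}.
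\]
\end{lemma}
\begin{proof}
By Lemma \ref{exp}(1), the kernel is $(t\fg_e)^{G_K}+(t\fg^+_{\dR})^{G_K}$. The
second term is $U$, by \eqref{lattice} for $W$. An element $u$ of the first term
is a $G_K$-equivariant endomorphism of $B_{\cris}\otimes_{B_e}W_e$ with
$\varphi u=pu\varphi$. It preserves $D$, and its matrix in the basis $(e_i)$
satisfies $(\alpha_i-p^f\alpha_j)u_{ij}=0$. So $u=0$.
\end{proof}

\subsection{The sum of the trianguline tangent spaces.}
The following lemma is the linear algebra that we need.

\begin{lemma}\label{plucker}
Let $P$ be a vector space with basis $v_1,\dots,v_n$, and let $F^{\bullet}$ be a
decreasing, exhaustive and separated filtration of $P$. Let $X\in\End(P)$.
Assume that for every $\tau\in\mathfrak{S}_n$ we can write $X=Y+Z$, where
$Y(F^k)\subseteq F^{k+1}$ for all $k$ and $Z$ is strictly upper triangular in
the basis $v_{\tau(1)},\dots,v_{\tau(n)}$. Then $X(F^k)\subseteq F^{k+1}$ for
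all $k$.
\end{lemma}
\begin{proof}
Let endomorphisms act on exterior algebras as derivations. On a top exterior
power an endomorphism acts by its trace, so a nilpotent one acts by zero.

Let $H$ be a subspace of dimension $r$ with $F^{k+1}\subseteq H\subseteq F^k$
for some $k$, and let $\omega_H$ generate $\bigwedge^rH$. We claim that
$X\omega_H=0$. Let $I$ be a set of $r$ indices, and let $P'$ be the span of the
$v_j$ with $j\notin I$. Choose $\tau$ which lists the elements of $I$ last, and
write $X=Y+Z$ accordingly. Since $Y$ is nilpotent and preserves $H$, we have
$Y\omega_H=0$. Since $Z$ is nilpotent and preserves $P'$, the image of
$Z\omega_H$ in the line $\bigwedge^r(P/P')$ is zero. Thus the coefficient of
$\bigwedge_{i\in I}v_i$ in $X\omega_H$ is zero. As $I$ is arbitrary, the claim
follows.

Now let $v\in F^k$ and $\omega=\omega_{F^{k+1}}$. The vector $\omega\wedge v$ is
zero or of the form $\omega_H$. By the claim,
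\[
0=X(\omega\wedge v)=X\omega\wedge v+\omega\wedge Xv=\omega\wedge Xv .
\]
Hence $Xv\in F^{k+1}$.
\end{proof}

\begin{rem}\label{compare}
Suppose that $F^{\bullet}$ is a complete flag with stabilizer $\fb$, and let
$\fb_\tau$ be the upper triangular matrices in the basis $(v_{\tau(i)})$.
Taking orthogonals for the trace form turns Lemma \ref{plucker} into the
identity $\fb=\sum_\tau\fb\cap\fb_\tau$ of \cite[Theorem 2.3]{HMS22}. The proof
given there also shows that $(n^2-n+2)/2$ permutations suffice, which we do not
need. For a complete flag, the last paragraph of our proof is essentially the
transpose of the surjection $\bigoplus_H\Hom(\bigwedge^{\dim H}P,
\bigwedge^{\dim H}H)\to\fb$, with $H$ running over the flag. Breuil and Ding
\cite[\S2.2]{BD25} use this surjection to relate the Hodge filtration to locally
analytic representations.
\end{rem}

We can now prove the main theorem.

\begin{thm}\label{main}
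Let $W$ be as in \eqref{setting}, and assume that $\alpha_i\neq p^f\alpha_j$ for
all $i,j$. Then
\[
\sum_{\tau\in\mathfrak{S}_n}T_{W,\cT_\tau}=T_W .
\]
In particular, Theorem \ref{intro} holds.
\end{thm}
\begin{proof}
Let $\xi\in\rH^1(G_K,\fg(1))$ annihilate every $T_{W,\cT_\tau}$. By Theorem
\ref{duality}, it is enough to show that $\xi=0$. By Lemma \ref{annihilator},
for each $\tau$ the class $\xi$ is the image of some
$\xi_\tau\in\rH^1(G_K,\fn_\tau(1))$.

First we look at the $B_e$-components. By \eqref{blocks}, $\rH^1(G_K,\fg(1)_e)$
is the direct sum of the blocks $\rH^1(G_K,t\,\Hom(N_j,N_i))$, and
$\rH^1(G_K,\fn_\tau(1)_e)$ embeds in it as the sum of some of these blocks. No
block occurs for all $\tau$, since the block $(i,j)$ is absent when
$\tau(n)=i$. So $\xi$ vanishes in $\rH^1(G_K,\fg(1)_e)$, and therefore
$\xi_\tau$ vanishes in $\rH^1(G_K,\fn_\tau(1)_e)$. By Lemma \ref{exp}(2), we
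have $\xi_\tau=\exp(Z_\tau)$ for some $Z_\tau\in D_{\dR}(\fn_\tau(1))$.

Thus $\xi=\exp(Z_\tau)$ in $\rH^1(G_K,\fg(1))$ for every $\tau$. Put
$X=Z_{\mathrm{id}}$. Lemma \ref{kernel} shows that $X-Z_\tau\in U$ for every
$\tau$. For each $\sigma:K\hookrightarrow E$, apply Lemma \ref{plucker} to the
$\sigma$-component of $V$, with its Hodge filtration and a basis taken from the
$\sigma$-components of $V_1,\dots,V_n$. We obtain $X\in U$, and so
$\xi=\exp(X)=0$.

If $W$ is twisted benign, then $\alpha_i\neq p^f\alpha_j$ for $i\neq j$ by
Definition \ref{benign}(1), and for $i=j$ because $\alpha_i\neq0$. Since
$t(R_W)=T_W$ and $t(R_{W,\cT_\tau})=T_{W,\cT_\tau}$, we get Theorem
\ref{intro}.
\end{proof}

\end{document}
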